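\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[textwidth=380pt,textheight=632pt,centering]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bfseries A Short Proof of Wesle's Counterexample\\
to the Weak Gibbs and Regularity Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wesle recently found a nearest-neighbor spin-one model on $\Z^2$ that has a
unique KMS state at high temperature, whatever the field, and showed that
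this state is neither regular nor weak Gibbs when the field is strong. We
give a short proof of the full theorem, with explicit constants. Uniqueness
follows by deleting bonds one at a time, and nonregularity by counting the
orders in which one explicit forest can be grown.
\end{abstract}

\section{Introduction}

In a finite volume $Z$, entropy relative to the Gibbs state
$\gamma_Z=\e^{-\beta H_Z}/\mZ_Z$ measures a difference of free energies:
\begin{equation}\label{eq:finite}
  D(\nu_Z\Vert\gamma_Z):=\tr\nu_Z(\log\nu_Z-\log\gamma_Z)
  =\tr(\nu_Z\log\nu_Z)+\beta\tr(\nu_ZH_Z)+\log\mZ_Z .
\end{equation}
Suppose that the $\nu_Z$ are the local density matrices of a
translation-invariant state $\nu$. After division by $|Z|$, the three terms
on the right converge along centered cubes to $-s(\nu)$, $\beta e_H(\nu)$,
and $p_H(\beta)$, where $s$ is the entropy density, $e_H$ the energy
density, and $p_H$ the pressure \cite[Section~6.2]{BR}. Following
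\cite{JPT}, a translation-invariant state $\omega$ is \emph{regular} if it
can take the place of the Gibbs state in this limit, that is, if
\begin{equation}\label{eq:regular}
  \lim_{Z\nearrow\Z^d}\frac{D(\nu_Z\Vert\omega_Z)}{|Z|}
  =-s(\nu)+\beta e_H(\nu)+p_H(\beta)
\end{equation}
for all translation-invariant $\nu$. It is \emph{weak Gibbs} if
$\e^{-c_Z}\gamma_Z\leq\omega_Z\leq\e^{c_Z}\gamma_Z$ with $c_Z=o(|Z|)$. In
that case $\norm{\log\omega_Z-\log\gamma_Z}\leq c_Z$ by operator
monotonicity of the logarithm, so \eqref{eq:finite} shows that weak Gibbs
states are regular.

Translation-invariant KMS states were conjectured to have both properties
\cite{JPTadiabatic,JPS}. For finite-range interactions they do in one
dimension and at high temperature \cite{JPT}. Pettinari \cite{Pettinari}
and, independently, Wesle \cite{Wesle} refuted the weak Gibbs conjecture on
$\Z^2$. Wesle's example also refutes the regularity conjecture, and its KMS
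state is unique. This note simplifies the two substantial steps in the
proof of that theorem.

The first step is uniqueness, with a temperature threshold independent of
the field. Criteria such as those of \cite{DPV} do not give this, since the
field does not commute with the interaction. The proof in \cite{Wesle}
starts from the rapid-mixing theorem of Rouz\'e and Stilck Fran\c{c}a
\cite{RSF}, constructs an infinite-volume Gibbs sampler by means of
Lieb--Robinson bounds, and shows that it preserves every KMS state. We use
only Araki's classical theory of bounded perturbations \cite{Araki}. Two KMS
states agree on a finite region once the bonds leaving it are deleted, as in
the Gibbs condition of Araki and Ion \cite{ArakiIon}. We try to isolate a
given observable by deleting one bond at a time. After $n$ attempts there
are at most $2^n$ terms, and those in which the observable is not yet
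isolated carry about $n/4$ factors of $\beta$ or more. Cancellations
between two copies of a system are familiar from finite-volume cluster
expansions \cite{KGKRE,AHLW}, and the exploration is in the spirit of
disagreement percolation \cite{BM}.

The second step is a lower bound on an imaginary-time return amplitude,
obtained in \cite{Wesle} by a recursion over dyadic boxes and a class of
boundary configurations. We instead keep one term of an exponential series
and count the orders in which a forest can be grown. This method is due to
Bouch \cite{Bouch} (see also \cite{Tasaki}), and Pettinari applied it to a
different model in \cite{Pettinari}. In those works the trees are built and
estimated by induction over scales. Our forest is essentially the one traced
out by Wesle's subdivision. The observation here is that it is given by a
one-line divisibility rule, and that the required estimate then reduces to
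the fact that $\ell!$ contains at most $\ell$ factors of two. This works in
boxes of every size.

The model, the test state, the use of the conserved charge, and the
positivity argument for Lemma~\ref{lem:comparison} are taken from
\cite{Wesle}; the last also appears in \cite{Pettinari}. We prove everything
we need from these papers.

Section~\ref{sec:model} states the theorem, and Section~\ref{sec:main}
reduces it to three lemmas, which are proved in
Sections~\ref{sec:unique}--\ref{sec:return}.

\section{Model and main result}\label{sec:model}

Each site of $\Z^2$ carries a copy of $\C^3$ with occupation basis
$|0\rangle,|1\rangle,|2\rangle$ and operators
\[
  n=|1\rangle\langle1|+2|2\rangle\langle2|,\qquad
  c=|0\rangle\langle1|+|1\rangle\langle2|.
\]
Let $\mA_Z$ be the matrix algebra of a finite set $Z$ and $\mA$ the
quasi-local algebra. A \emph{bond} is a pair $b=(x,y)$ with
$y-x\in\{(1,0),(0,1)\}$. We write $\partial Z$ for the set of bonds with
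exactly one endpoint in $Z$, and $\Lambda_L=\{-L,\dots,L\}^2$. For $h\geq0$,
Wesle's Hamiltonian is
\begin{equation}\label{eq:H}
  H_Z=2h|Z|-hN_Z-W_Z,\qquad
  N_Z=\sum_{x\in Z}n_x,\qquad W_Z=\sum_{b\subseteq Z}F_b,
\end{equation}
where $F_{(x,y)}=c_x(c_y^*)^2+c_x^*c_y^2$. On the two sites of $b$, the
operator $F_b$ exchanges
\begin{equation}\label{eq:move}
  |a,0\rangle\longleftrightarrow|a-1,2\rangle,\qquad a=1,2,
\end{equation}
and annihilates the other basis vectors. Hence $\norm{F_b}=1$, the matrix
entries of $F_b$ are nonnegative, and $H_Z$ commutes with the charge
\[
  C_Z=\sum_{x\in Z}2^{-(x_1+x_2)}n_x .
\]
KMS states refer to the dynamics on $\mA$ whose generator acts on a local
observable as $\mathrm i[H_Z,\cdot\,]$ for all large $Z$
\cite[Theorem~6.2.4]{BR}.

The following is \cite[Theorem~2.1]{Wesle}, with explicit values for the
two thresholds.

\begin{theorem}\label{thm:main}
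Let $0<\beta<\beta_0:=1/40$. For every $h\geq0$, the model \eqref{eq:H} has
exactly one $\beta$-KMS state. If
\[
  h>h_0:=\frac4\beta\log\frac{256}\beta,
\]
then this state is neither regular nor weak Gibbs.
\end{theorem}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:main}

We begin with uniqueness.

\begin{lemma}\label{lem:unique}
For $0<\beta<1/40$ and $h\geq0$, any two $\beta$-KMS states coincide.
\end{lemma}

Every weak$^*$ limit point of the Gibbs states $\gamma_{\Lambda_K}$ is
$\beta$-KMS \cite[Proposition~6.2.15]{BR}. By compactness and the lemma,
these states converge to the only $\beta$-KMS state $\omega$. Its translates
are also KMS, so $\omega$ is translation invariant.

We test \eqref{eq:regular} on the product state $\nu$ in which every site is
empty. It has $s(\nu)=0$ and $e_H(\nu)=2h$. For $Z\subseteq\Lambda_K$, the
matrix $\gamma_{\Lambda_K}$ commutes with $C_Z+C_{\Lambda_K\setminus Z}$.
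Tracing out $\Lambda_K\setminus Z$ and letting $K\to\infty$ gives
$[\omega_Z,C_Z]=0$. The empty vector spans the kernel of $C_Z$, so it is an
eigenvector of $\omega_Z$. Since $\nu_Z$ is the projection onto this vector,
\begin{equation}\label{eq:empty}
  D(\nu_Z\Vert\omega_Z)=-\log\omega(\nu_Z).
\end{equation}
Two lemmas bound the probability $\omega(\nu_Z)$ from below. The first
replaces $\omega$ by a finite-volume Gibbs state.

\begin{lemma}\label{lem:comparison}
For every finite $Z$ and every occupation-basis vector $u$ on $Z$,
\[
  \scal{u}{\omega_Zu}\geq\e^{-\beta|\partial Z|}\scal{u}{\gamma_Zu}.
\]
\end{lemma}

The second shows that, in a strong field, an occupied frame lowers the cost
of an empty box by an amount proportional to its volume. Let $u_L$ be the
basis vector on $\Lambda_{L+1}$ with no particles in $\Lambda_L$ and two
particles at each remaining site.

\begin{lemma}\label{lem:return}
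For $\beta>0$ and $h\geq0$, put $\delta=\beta h/2-2\log(256/\beta)$. Then,
for every $L\geq0$,
\[
  \scal{u_L}{\exp(-\beta H_{\Lambda_{L+1}})u_L}
  \geq\exp\bigl(-2\beta h|\Lambda_{L+1}|+\delta|\Lambda_L|\bigr).
\]
\end{lemma}

We have $\nu_{\Lambda_L}\geq|u_L\rangle\langle u_L|$ in
$\mA_{\Lambda_{L+1}}$. Thus \eqref{eq:empty} and the last two lemmas give
\[
  D(\nu_{\Lambda_L}\Vert\omega_{\Lambda_L})
  \leq\beta|\partial\Lambda_{L+1}|+\log\mZ_{\Lambda_{L+1}}
     +2\beta h|\Lambda_{L+1}|-\delta|\Lambda_L|,
\]
and therefore
\[
  \limsup_{L\to\infty}
  \frac{D(\nu_{\Lambda_L}\Vert\omega_{\Lambda_L})}{|\Lambda_L|}
  \leq p_H(\beta)+2\beta h-\delta
  =-s(\nu)+\beta e_H(\nu)+p_H(\beta)-\delta .
\]
For $h>h_0$ we have $\delta>0$, so \eqref{eq:regular} fails. The state
$\omega$ is not regular, and consequently not weak Gibbs. \qed

\section{Proof of Lemma~\ref*{lem:unique}}\label{sec:unique}

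\paragraph*{1. Perturbed KMS states.}
We use two classical facts, valid for every C$^*$-dynamical system and every
$\beta>0$. Let $\varphi$ be a $\beta$-KMS state with GNS representation
$\pi$, cyclic vector $\Omega$, and modular operator $\Delta$. Let
$\Sigma_k$ be the simplex $\{s\in[0,\infty)^k:s_1+\dots+s_k\leq1/2\}$, whose
volume is $2^{-k}/k!$.
\begin{enumerate}
\item[(A)] For $V_1,\dots,V_k\in\mA$, the vector
  $\Delta^{s_1}\pi(V_1)\cdots\Delta^{s_k}\pi(V_k)\Omega$ is defined and
  continuous for $s\in\Sigma_k$, with norm at most
  $\norm{V_1}\cdots\norm{V_k}$ \cite[Theorem~3.1]{Araki}.
\item[(B)] For $V=V^*\in\mA$, put
  $\varphi^V=\scal{\Omega_V}{\pi(\cdot)\Omega_V}$, where
  \[
    \Omega_V=\Omega+\sum_{k\geq1}(-\beta)^k\int_{\Sigma_k}
      \Delta^{s_1}\pi(V)\cdots\Delta^{s_k}\pi(V)\Omega\,\mathrm ds .
  \]
  Then $\varphi^V$ is a positive multiple of a $\beta$-KMS state for the
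  dynamics obtained by adding $\mathrm i[V,\cdot\,]$ to the generator
  \cite[Theorem~5.4.4]{BR}.
\end{enumerate}
For a finite system, $\Omega_V$ is the Duhamel expansion of
$\e^{-\beta(H+V)/2}/\sqrt{\mZ}$ and (A) is H\"older's inequality. The bound
in (A) does not involve the Hamiltonian, which is why $h$ will not appear
below.

\paragraph*{2. Comparison of two states.}
Let $\varphi,\psi$ be $\beta$-KMS states, and let $A\in\mA_X$ with $X$ finite
and $\norm A\leq1$. For a finitely supported family $t=(t_b)$ of real
numbers indexed by the bonds, set
\[
  f(t)=\varphi^{V(t)}(A)\,\psi^{V(t)}(1)-\varphi^{V(t)}(1)\,\psi^{V(t)}(A),
  \qquad V(t)=\sum_bt_bF_b .
\]
Our aim is to show that $f(0)=\varphi(A)-\psi(A)$ vanishes. Note that
setting $t_b=1$ deletes the bond $b$ from the Hamiltonian. For disjoint
finite sets of bonds $R$ and $S$, define the finite difference
\[
  f(R,S)=\sum_{S'\subseteq S}(-1)^{|S'|}f(\mathbf 1_{R\cup S'}).
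\]
It has three properties:
\begin{align}
  f(R,S)&=f(R\cup\{b\},S)+f(R,S\cup\{b\})
     \quad\text{for }b\notin R\cup S,\label{eq:split}\\
  f(R,S)&=0
     \quad\text{if $\partial Y\subseteq R$ for some finite $Y\supseteq X$},
     \label{eq:cut}\\
  |f(R,S)|&\leq2\,\e^{2\beta|R|}(\e^{2\beta}-1)^{|S|}
     \leq2\,\e^{2\beta(|R|+|S|)}(2\beta)^{|S|}.\label{eq:small}
\end{align}

Identity \eqref{eq:split} is immediate from the definition.

For \eqref{eq:cut}, suppose that $t_b=1$ for all $b\in\partial Y$. The
perturbed dynamics then leaves $\mA_Y$ invariant and acts there with the
Hamiltonian $H_Y+\sum_{b\subseteq Y}t_bF_b$. On a full matrix algebra, the
Gibbs state is the only $\beta$-KMS state. By (B), the restrictions of
$\varphi^{V(t)}$ and $\psi^{V(t)}$ to $\mA_Y$ are therefore proportional, and
$f(t)=0$. This applies to every term of $f(R,S)$.

For \eqref{eq:small}, expand in monomials in $t$. By (A), the coefficients
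of $\Omega_{V(t)}$ are bounded in norm by those of
$\exp(\frac\beta2\sum_bt_b)$, and likewise for $\psi$. Each of the two
products in $f$ contains four such vectors, so the coefficients of $f$ are
bounded in modulus by those of $2\exp(2\beta\sum_bt_b)$. By
inclusion--exclusion, $(-1)^{|S|}f(R,S)$ is the sum of the coefficients of
the monomials that contain every variable in $S$ and none outside $R\cup S$.
For $2\exp(2\beta\sum_bt_b)$, this sum equals
$2\,\e^{2\beta|R|}(\e^{2\beta}-1)^{|S|}$.

\paragraph*{3. Deleting bonds.}
Let $Y_S$ consist of $X$ and the endpoints of the bonds in $S$. Starting
from the single term $f(0)=f(\varnothing,\varnothing)$, we repeatedly apply
the following rule to every term $f(R,S)$ present. If
$\partial Y_S\subseteq R$, discard the term, which is zero by
\eqref{eq:cut}. Otherwise, choose $b\in\partial Y_S\setminus R$ and split the
term by \eqref{eq:split}. This is allowed because $\partial Y_S$ is disjoint
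from $S$.

After $n$ rounds, $f(0)$ is a sum of at most $2^n$ terms $f(R,S)$ with
$|R|+|S|=n$. In each of them, all $n$ bonds touch $Y_S$, and every bond of
$S$ has added one site to $X$. Hence $n\leq4|Y_S|=4(|X|+|S|)$. Since
$2\beta<1$, the bound \eqref{eq:small} gives
\[
  |f(0)|\leq2^n\cdot2\,\e^{2\beta n}(2\beta)^{n/4-|X|}
  =2(2\beta)^{-|X|}\bigl(32\beta\,\e^{8\beta}\bigr)^{n/4}.
\]
For $\beta<1/40$ we have $32\beta\,\e^{8\beta}<\frac45\e^{1/5}<1$. Letting
$n\to\infty$ yields $\varphi(A)=\psi(A)$. Local observables are dense, so
$\varphi=\psi$. \qed

\section{Proof of Lemma~\ref*{lem:comparison}}\label{sec:comparison}

Write $\preceq$ for the entrywise order on matrices in the occupation basis.
By the exponential series,
\begin{equation}\label{eq:monotone}
  0\preceq M\preceq M'\quad\Longrightarrow\quad
  0\preceq\e^{M}\preceq\e^{M'}.
\end{equation}
Take $\Lambda=\Lambda_K\supseteq Z$ and put $H'=H_Z+H_{\Lambda\setminus Z}$.
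The difference $H'-H_\Lambda$ is a sum of at most $|\partial Z|$ operators
$F_b$. Thus $0\preceq2h|\Lambda|-H'\preceq2h|\Lambda|-H_\Lambda$, and
\eqref{eq:monotone} gives $\e^{-\beta H'}\preceq\e^{-\beta H_\Lambda}$.
Summing the diagonal entries over the configurations that agree with $u$ on
$Z$, we find
\[
  \tr_\Lambda\bigl(|u\rangle\langle u|\,\e^{-\beta H_\Lambda}\bigr)
  \geq\scal{u}{\e^{-\beta H_Z}u}\,\mZ_{\Lambda\setminus Z}.
\]
We also have $H_\Lambda\geq H'-|\partial Z|$ as operators, so the min--max
principle gives
\[
  \mZ_\Lambda\leq\e^{\beta|\partial Z|}\mZ_Z\,\mZ_{\Lambda\setminus Z}.
\]
Divide the first inequality by the second and let $K\to\infty$. \qed

\section{Proof of Lemma~\ref*{lem:return}}\label{sec:return}

Put $\ell=2L+1$ and $q=\ell^2$. Shift coordinates so that $\Lambda_L$ becomes
$Q=\{1,\dots,\ell\}^2$ and $\Lambda_{L+1}$ becomes $\{0,\dots,\ell+1\}^2$. We
abbreviate $u=u_L$, $N=N_{\Lambda_{L+1}}$, and $W=W_{\Lambda_{L+1}}$.

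\paragraph*{1. The forest.}
Let $[i]$ denote the largest power of two dividing $i$. Define the
\emph{parent} of $(i,j)\in Q$ by
\[
  p(i,j)=\begin{cases}(i-1,j)&\text{if }[j]\geq[i],\\
                      (i,j-1)&\text{if }[j]<[i].\end{cases}
\]
This turns $Q$ into a forest whose roots are the sites with a parent in the
frame; see Figure~\ref{fig:forest}. For $x\in Q$, let $T_x$ consist of $x$
and all its descendants.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.55]
  \fill[blue!8] (0.5,0.5) rectangle (7.5,7.5);
  \foreach \xx/\px in {1/1,2/2,3/1,4/4,5/1,6/2,7/1}{
    \foreach \yy/\py in {1/1,2/2,3/1,4/4,5/1,6/2,7/1}{
      \ifnum\px>\py\relax
        \draw[thick] (\xx,\yy-1)--(\xx,\yy);
      \else
        \draw[thick] (\xx-1,\yy)--(\xx,\yy);
      \fi
      \fill (\xx,\yy) circle[radius=3pt];
    }
  }
  \foreach \xx in {0,...,8}{
    \foreach \yy in {0,8}{
      \draw[fill=white] (\xx,\yy) circle[radius=3.5pt];
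      \draw[fill=white] (\yy,\xx) circle[radius=3.5pt];
    }
  }
\end{tikzpicture}
\caption{The case $\ell=7$. Each site of $Q$ (shaded) is joined to its
parent. The open circles form the frame, which is doubly occupied in $u$.}
\label{fig:forest}
\end{figure}

Set $m(i,j)=\max([i],[j])$. The step from a site to its parent keeps a
coordinate that attains this maximum, so $m(y)\leq m(x)$ for all $y\in T_x$.
Hence no site of $T_x$ has a coordinate divisible by $2m(x)$. Being
connected, $T_x$ lies within one cell of the grid of mesh $2m(x)$, and so
\[
  |T_{(i,j)}|\leq\bigl(2m(i,j)\bigr)^2\leq4\,[i]^2[j]^2 .
\]
By Legendre's formula,
$\prod_{i=1}^\ell[i]=2^{\lfloor\ell/2\rfloor+\lfloor\ell/4\rfloor+\cdots}
\leq2^\ell$. Therefore
\begin{equation}\label{eq:hooks}
  \prod_{x\in Q}|T_x|\leq4^q\Bigl(\prod_{i=1}^\ell[i]\Bigr)^{4\ell}\leq64^q .
\end{equation}

\paragraph*{2. Growing the forest.}
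Call an ordering $x_1,\dots,x_q$ of $Q$ \emph{admissible} if every site
precedes its children. The number of admissible orderings is
$q!/\prod_x|T_x|$. This is the classical hook formula for forests (see
\cite[Lemma~6.2]{Bouch}), and it follows by induction on the number of
vertices: the first vertex must be a root $r$, the rest can then be ordered
in $(q-1)!\,|T_r|/\prod_x|T_x|$ ways, and $\sum_r|T_r|=q$.

Given an admissible ordering, apply the operators $F_{(p(x_k),x_k)}$ to $u$
for $k=1,\dots,q$ in turn. Just before step $k$, the site $x_k$ is untouched
and hence empty. Its parent has been supplied with two particles, either
initially or at an earlier step. It has spent at most one of them, because a
site has at most two children. So step $k$ performs the move
$|a,0\rangle\mapsto|a-1,2\rangle$ of \eqref{eq:move}.

At the end, the occupation of each site is two minus its number of children.
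The resulting basis vector $v$ is thus the same for all admissible
orderings. Each step adds one particle, so $\scal{v}{Nv}\geq q$. Different
orderings give different terms in the expansion of $W^q$, and all terms have
nonnegative entries. Hence \eqref{eq:hooks} implies
$\scal{v}{W^qu}\geq q!/64^q$, and
\begin{equation}\label{eq:growth}
  \scal{v}{\e^{\beta W/4}u}\geq\frac{(\beta/4)^q}{q!}\scal{v}{W^qu}
  \geq\Bigl(\frac\beta{256}\Bigr)^q .
\end{equation}

\paragraph*{3. Conclusion.}
We spend a quarter of the imaginary time passing from $u$ to $v$, half of it
at $v$, and a quarter returning. Precisely, write $\e^{\beta(hN+W)}$ as a
product of three exponentials and apply \eqref{eq:monotone} to each:
\[
  \e^{\beta(hN+W)}\succeq\e^{\beta W/4}\,\e^{\beta hN/2}\,\e^{\beta W/4}.
\]
Keeping only the intermediate configuration $v$ and using
\eqref{eq:growth}, we obtain
\[
  \scal{u}{\e^{\beta(hN+W)}u}
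  \geq\e^{\beta hq/2}\scal{v}{\e^{\beta W/4}u}^2
  \geq\e^{\beta hq/2}\Bigl(\frac\beta{256}\Bigr)^{2q}=\e^{\delta q}.
\]
Since $q=|\Lambda_L|$ and $H_{\Lambda_{L+1}}=2h|\Lambda_{L+1}|-(hN+W)$, this is
the claim. \qed

\paragraph*{AI declaration}
This note, including its proofs, was written by a large language model.

\begin{thebibliography}{99}

\bibitem{AHLW}
A.~Adhikari, J.~Henheik, M.~Lemm, and T.~Wessel.
Uniform-in-temperature locality estimates for weakly interacting quantum
systems. arXiv:2508.15907 (2025).

\bibitem{Araki}
H.~Araki. Relative Hamiltonian for faithful normal states of a von Neumann
algebra. \emph{Publ. RIMS} 9, 165--209 (1973).

\bibitem{ArakiIon}
H.~Araki and P.~D.~F.~Ion. On the equivalence of KMS and Gibbs conditions for
states of quantum lattice systems. \emph{Commun. Math. Phys.} 35, 1--12
(1974).

\bibitem{BM}
J.~van den Berg and C.~Maes. Disagreement percolation in the study of Markov
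fields. \emph{Ann. Probab.} 22, 749--763 (1994).

\bibitem{Bouch}
G.~Bouch. Complex-time singularity and locality estimates for quantum lattice
systems. \emph{J. Math. Phys.} 56, 123303 (2015).

\bibitem{BR}
O.~Bratteli and D.~W.~Robinson. \emph{Operator Algebras and Quantum
Statistical Mechanics 2}. Second edition, Springer (1997).

\bibitem{DPV}
N.~Drago, L.~Pettinari, and C.~J.~F.~van de Ven. Subcriticality at high
temperatures in spin lattice systems. arXiv:2511.12651 (2025).

\bibitem{JPS}
V.~Jak\v{s}i\'c, C.-A.~Pillet, and A.~Szczepanek. Approach to equilibrium in
translation-invariant quantum systems: structural results II.
arXiv:2610.21475 (2026).

\bibitem{JPTadiabatic}
V.~Jak\v{s}i\'c, C.-A.~Pillet, and C.~Tauber. A note on adiabatic time
evolution and quasi-static processes in translation-invariant quantum
systems. \emph{Ann. Henri Poincar\'e} 25, 751--771 (2024).

\bibitem{JPT}
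V.~Jak\v{s}i\'c, C.-A.~Pillet, and C.~Tauber. Approach to equilibrium in
translation-invariant quantum systems: some structural results.
\emph{Ann. Henri Poincar\'e} 25, 715--749 (2024).

\bibitem{KGKRE}
M.~Kliesch, C.~Gogolin, M.~J.~Kastoryano, A.~Riera, and J.~Eisert. Locality
of temperature. \emph{Phys. Rev. X} 4, 031019 (2014).

\bibitem{Pettinari}
L.~Pettinari. A finite-range, translation-invariant counterexample to weak
Gibbsianity. arXiv:2610.41871 (2026).

\bibitem{RSF}
C.~Rouz\'e and D.~Stilck Fran\c{c}a. Rapid mixing of Gibbs samplers via
quantum Dobrushin--Shlosman conditions. arXiv:2610.03578 (2026).

\bibitem{Tasaki}
H.~Tasaki. Trees that can be grown in ``too many'' ways: Bouch's construction
and a bound for every size. arXiv:2412.16912 (2024, revised 2026).

\bibitem{Wesle}
M.~Wesle. A counterexample to the weak Gibbs and regularity conjectures.
arXiv:2611.06617 (2026).

\end{thebibliography}

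\end{document}
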